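\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\sw}[1]{{}_{(#1)}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Maschke-type theorems by a change of brackets]
{Maschke-type Theorems for Entwined Modules by a Change of Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brzezi\'nski proved that a normalised integral map turns a module
splitting of a morphism of entwined modules into an entwined splitting.
We give a simpler proof of this theorem and of its dual. The new splitting
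is a composite which consists of module maps when bracketed in one way,
and of comodule maps when bracketed in another.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this note is to simplify the proof of the main theorem of
\cite{Brz:Fro}, the Maschke-type theorem for entwined modules
\cite[Theorem~4.2]{Brz:Fro}, together with that of its dual
\cite[Theorem~4.6]{Brz:Fro}. (The Frobenius propositions of that paper are
independent of these theorems and are not considered here.) As in the
Doi-Hopf case \cite{CaeMil:Mas}, one averages a given splitting with the
help of an integral map, and the work lies in showing that the average is
both linear and colinear. In \cite{Brz:Fro} this is done by expanding the
average on elements. Later proofs \cite[Theorem~3.4]{Brz:coa},
\cite[Section~4]{BCMZ}, modelled on \cite{CaeMil:sep}, construct a natural
retraction of the coaction, calculate that it is a morphism, and apply
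Rafael's criterion \cite{Raf:sep} for the separability of a functor. The
version for cowreaths \cite[Theorem~6.7]{BulCae:cow} also goes through
separability. The shortest verification known to us is that for corings
\cite[Theorem~3.5]{Brz:str}. Once the problem is translated into that
language, linearity is evident, but colinearity still has to be calculated.

Our observation is that both calculations can be avoided. The average is a
composite of five arrows, four of which are morphisms by definition. The
exceptional arrow is the integral map. One of its axioms says that it
becomes linear when composed with the \emph{next} arrow, and another says
that it becomes colinear when composed with the \emph{previous} one. So
the average is a morphism because composition is associative. The same
words prove the dual theorem.

The formula for the average is that of \cite{CaeMil:Mas},
\cite{Brz:Fro}, and the last step of the proof is the usual one for
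separable functors \cite{Nas:sep}. The two readings of the compatibility
condition in Lemma~\ref{lem.structure} are standard in the theory of mixed
distributive laws (cf.\ \cite{Mes:ent}), and the first of them underlies
the coring proof. What we have not found in the literature is the use of
both readings on one composite. The earlier proofs are not long, so the
saving is modest in absolute terms. It is described in
Remark~\ref{rem.compare}.

Section~2 contains the definitions. Section~3 contains the proofs of the
two theorems, which rely on no outside result, and an example showing that
each axiom of an integral map is needed.

Throughout, $k$ is a commutative ring, all maps are $k$-linear, and
$\otimes=\otimes_k$. The identity map of $V$ is written $V$. We fix an
algebra $A$ with product $\mu$ and unit $1_A$, and a coalgebra $C$ with
coproduct $\Delta(c)=c\sw1\otimes c\sw2$ and counit $\eps$. Their categories
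of right modules and right comodules are $\M_A$ and $\M^C$. An action is
written $\rho_M(m\otimes a)=m\cdot a$ and a coaction
$\rho^M(m)=m\sw0\otimes m\sw1$. Summation signs are suppressed. No
flatness is assumed.

\section{Preliminaries on entwined modules}
\begin{definition}[\cite{BrzMa:coa}, \cite{Brz:mod}]
A map $\psi:C\otimes A\to A\otimes C$,
$c\otimes a\mapsto a_\alpha\otimes c^\alpha$, defines an \emph{entwining
structure} $(A,C)_\psi$ if, for all $a,b\in A$ and $c\in C$,
\begin{align*}
\psi(c\otimes ab)&=a_\alpha b_\beta\otimes c^{\alpha\beta}, &
\psi(c\otimes 1_A)&=1_A\otimes c,\\
a_\alpha\otimes\Delta(c^\alpha)&=
a_{\alpha\beta}\otimes c\sw1^\beta\otimes c\sw2^\alpha, &
a_\alpha\eps(c^\alpha)&=a\eps(c).
\end{align*}
An \emph{entwined module} is a right $A$-module and right $C$-comodule $M$
in which
\begin{equation}\label{eq.comp}
\rho^M(m\cdot a)=m\sw0\cdot a_\alpha\otimes m\sw1^\alpha .
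\end{equation}
Entwined modules, with the maps that are $A$-linear and $C$-colinear, form
the category $\M_A^C(\psi)$.
\end{definition}

If $V$ carries an action and $W$ a coaction, we give $V\otimes C$ and
$W\otimes A$ the usual operations:
\begin{align*}
V\otimes C:&\quad (v\otimes c)\cdot a=v\cdot a_\alpha\otimes c^\alpha, &
v\otimes c&\mapsto v\otimes c\sw1\otimes c\sw2,\\
W\otimes A:&\quad (w\otimes b)\cdot a=w\otimes ba, &
w\otimes b&\mapsto w\sw0\otimes\psi(w\sw1\otimes b).
\end{align*}
These rules may be iterated. Only the formulae matter below. To call a map
$A$-linear or $C$-colinear is to say that it commutes with the
corresponding operations, and either property is preserved by composition.

\begin{lemma}\label{lem.structure}
The following maps are both $A$-linear and $C$-colinear:

(1) $\rho^M:M\to M\otimes C$ and $\rho_M:M\otimes A\to M$, for
$M\in\M_A^C(\psi)$;

(2) $h\otimes C$ for $A$-linear $h$, and $h\otimes A$ for $C$-colinear $h$.
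\end{lemma}
\begin{proof}
Equation \eqref{eq.comp} is the statement that $\rho^M$ is $A$-linear. It
is also the statement that $\rho_M$ is $C$-colinear. The other two claims
in (1) are coassociativity and associativity. Part (2) is read off from the
formulae above.
\end{proof}

\section{Maschke-type theorems}
\begin{definition}\label{def.int}
A \emph{normalised integral map} in $(A,C)_\psi$ is a map
$\theta:C\otimes C\to A$ such that, for all $a\in A$ and $c,d\in C$,

(1) $a_{\alpha\beta}\,\theta(c^\beta\otimes d^\alpha)=\theta(c\otimes d)\,a$,

(2) $\psi(c\sw1\otimes\theta(c\sw2\otimes d))
=\theta(c\otimes d\sw1)\otimes d\sw2$,

(3) $\theta(c\sw1\otimes c\sw2)=\eps(c)1_A$.
\end{definition}
This is the form of the definition used in \cite{BCMZ}. The original one
\cite[Definition~4.1]{Brz:Fro} asks for a map $\phi:C\to C^*\otimes A$, and
its three conditions are exactly (1)--(3) for
$\theta=(\ev_C\otimes A)\circ(C\otimes\phi)$, where
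$\ev_C:C\otimes C^*\to k$ is evaluation. Hence the next statement contains
\cite[Theorem~4.2]{Brz:Fro}.

\begin{theorem}\label{thm.int}
Suppose that $(A,C)_\psi$ admits a normalised integral map, and let $f$ be
a morphism of entwined modules. If $f$ has a right (resp.\ left) inverse in
$\M_A$, then it has one in $\M_A^C(\psi)$.
\end{theorem}

\begin{lemma}\label{lem.int}
For $M,N\in\M_A^C(\psi)$ and an $A$-linear map $g:M\to N$, the composite
$$
\tilde g:\ M\xrightarrow{\rho^M}M\otimes C
\xrightarrow{g\otimes C}N\otimes C
\xrightarrow{\rho^N\otimes C}N\otimes C\otimes C
\xrightarrow{N\otimes\theta}N\otimes A
\xrightarrow{\rho_N}N
$$
is $A$-linear and $C$-colinear.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.structure}, every arrow except $N\otimes\theta$ has both
properties. Bracketing $N\otimes\theta$ with the next arrow gives
$n\otimes c\otimes d\mapsto n\cdot\theta(c\otimes d)$. This is $A$-linear
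by Definition~\ref{def.int}(1):
$$
n\cdot a_{\alpha\beta}\,\theta(c^\beta\otimes d^\alpha)
=n\cdot\theta(c\otimes d)\,a .
$$
Bracketing it with the previous arrow gives
$n\otimes d\mapsto n\sw0\otimes\theta(n\sw1\otimes d)$. This is
$C$-colinear by Definition~\ref{def.int}(2):
$$
n\sw0\otimes\psi(n\sw1\otimes\theta(n\sw2\otimes d))
=n\sw0\otimes\theta(n\sw1\otimes d\sw1)\otimes d\sw2 .
$$
Thus $\tilde g$ is a composite of $A$-linear maps, and also a composite of
$C$-colinear maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.int}]
Let $f:N\to M$, and let $g:M\to N$ be $A$-linear. Since $f$ commutes with
the actions and coactions, the formula
$\tilde g(m)=g(m\sw0)\sw0\cdot\theta(g(m\sw0)\sw1\otimes m\sw1)$ gives
\begin{equation}\label{eq.nat}
f\circ\tilde g=\widetilde{f\circ g},\qquad
\tilde g\circ f=\widetilde{g\circ f}.
\end{equation}
The average of an identity map is
$m\mapsto m\sw0\cdot\theta(m\sw1\otimes m\sw2)=m$, by
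Definition~\ref{def.int}(3). So if $g$ is a right (resp.\ left) inverse of
$f$, then so is the morphism $\tilde g$.
\end{proof}

For the dual theorem the arrows are reversed and the argument is unchanged.

\begin{definition}\label{def.coint}
A \emph{normalised cointegral map} in $(A,C)_\psi$ is a map
$e:C\to A\otimes A$, $e(c)=e^1(c)\otimes e^2(c)$, such that, for all
$a\in A$ and $c\in C$,

(1) $(A\otimes\psi)(\psi\otimes A)(c\sw1\otimes e(c\sw2))
=e(c\sw1)\otimes c\sw2$,

(2) $a_\alpha e^1(c^\alpha)\otimes e^2(c^\alpha)=e^1(c)\otimes e^2(c)a$,

(3) $e^1(c)e^2(c)=\eps(c)1_A$.
\end{definition}
In \cite[Definition~4.5]{Brz:Fro} the algebra $A$ is finitely generated and
projective over $k$, with coevaluation $\coev_A:k\to A\otimes A^*$, and one
is given a map $\phi:A^*\otimes C\to A$. The conditions imposed there are
exactly (1)--(3) for $e=(A\otimes\phi)\circ(\coev_A\otimes C)$. Hence the
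next statement contains \cite[Theorem~4.6]{Brz:Fro}.

\begin{theorem}\label{thm.coint}
Suppose that $(A,C)_\psi$ admits a normalised cointegral map, and let $f$
be a morphism of entwined modules. If $f$ has a right (resp.\ left) inverse
in $\M^C$, then it has one in $\M_A^C(\psi)$.
\end{theorem}

\begin{lemma}\label{lem.coint}
For $M,N\in\M_A^C(\psi)$ and a $C$-colinear map $g:M\to N$, the composite
$$
\tilde g:\ M\xrightarrow{\rho^M}M\otimes C
\xrightarrow{M\otimes e}M\otimes A\otimes A
\xrightarrow{\rho_M\otimes A}M\otimes A
\xrightarrow{g\otimes A}N\otimes A
\xrightarrow{\rho_N}N
$$
is $A$-linear and $C$-colinear.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.structure}, every arrow except $M\otimes e$ has both
properties. Bracketed with the next arrow, $M\otimes e$ is $A$-linear by
Definition~\ref{def.coint}(2):
$$
m\cdot a_\alpha e^1(c^\alpha)\otimes e^2(c^\alpha)
=m\cdot e^1(c)\otimes e^2(c)a .
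$$
Bracketed with the previous arrow, it is $C$-colinear by
Definition~\ref{def.coint}(1):
\[
m\sw0\otimes(A\otimes\psi)(\psi\otimes A)(m\sw1\otimes e(m\sw2))
=m\sw0\otimes e(m\sw1)\otimes m\sw2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.coint}]
Now $\tilde g(m)=g(m\sw0\cdot e^1(m\sw1))\cdot e^2(m\sw1)$, so
\eqref{eq.nat} holds again for every morphism $f:N\to M$. Averaging fixes
identity maps by Definition~\ref{def.coint}(3). Therefore $\tilde g$ is a
right (resp.\ left) inverse of $f$ whenever $g$ is.
\end{proof}

\begin{remark}\label{rem.compare}
The two chains of equalities which prove \cite[Lemma~4.3]{Brz:Fro} have
ten steps between them. Here they are replaced by two equalities, each of
which is an axiom of $\theta$ with an element of $N$ placed in front. The
first involves no coaction and the second no action. In particular
\eqref{eq.comp} is never substituted into a calculation, as it is in
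\cite{Brz:Fro}, in \cite{Brz:coa} and, in coring form, in the colinearity
check of \cite{Brz:str}. The functorial proofs also rest on the entwining
axioms, on an adjunction and on Rafael's criterion, and the coring proof
needs in addition the identification of entwined modules with comodules
over $A\otimes C$. None of this is used above.
\end{remark}

The proof of Theorem~\ref{thm.int} invokes each condition of
Definition~\ref{def.int} once. No proof can omit any of them, as the
following example shows.

\begin{example}
Let $k$ be a field. First take $A=k$, $\psi$ the flip, and a coalgebra $C$
which is not cosemisimple, so that the conclusion of Theorem~\ref{thm.int}
fails. Then $\theta=0$ satisfies (1) and (2), while
$\theta=\eps\otimes\eps$ satisfies (1) and (3).

Next let $A=k\times k$, $\sigma(x,y)=(x,x)$, and let $C$ have a basis of
group-like elements $c_0,c_1$. Because $\sigma$ is an idempotent algebra
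map,
$$
\psi(c_0\otimes a)=a\otimes c_0,\qquad
\psi(c_1\otimes a)=\sigma(a)\otimes c_1+(a-\sigma(a))\otimes c_0
$$
is an entwining map, and $\theta(c_i\otimes c_j)=\delta_{ij}1_A$ satisfies
(2) and (3). The coaction $a\mapsto\psi(c_1\otimes a)$ makes $A$ an
entwined module. The ideal $J=0\times k$ is an entwined submodule, with
coaction $a\mapsto a\otimes c_0$, and it is a direct summand in $\M_A$.
Since $\rho^A(1_A)=1_A\otimes c_1$, every colinear map $A\to J$ kills
$1_A$. Thus the only morphism $A\to J$ is zero, and the inclusion of $J$
has no left inverse in $\M_A^C(\psi)$.
\end{example}

\end{document}
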